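\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{mainone}{Main Theorem (first part)}
\newtheorem*{maintwo}{Main Theorem (second part)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\KN}{\operatorname{KN}}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rk}{rk}

\title[Noncommutative $p$-adic strings]{A Koba--Nielsen formula for\\ noncommutative $p$-adic strings}
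\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Koba--Nielsen integrals of the $p$-adic open string in a constant $B$-field. We determine all antisymmetric propagators for which these integrals are the tree amplitudes of Ghoshal's noncommutative effective action: they are the signs of the linear orders in which every ball is an interval. This settles, at tree level, a problem going back to Ghoshal and Kawano (2005) and Grange (2005). As applications we exclude all translation-invariant propagators, find the exact effective action of the ordered Ghoshal--Kawano amplitudes, and obtain every tree amplitude of the noncommutative Gerasimov--Shatashvili action as a topological limit.
\end{abstract}

\maketitle

\section{Introduction}

Freund and Olson \cite{FO} defined the $p$-adic open string by letting the insertion points of the Koba--Nielsen integrals range over $\mathbb Q_p$. The resulting amplitudes are close relatives of the Igusa zeta functions of braid arrangements. Brekke, Freund, Olson, and Witten \cite{BFOW} and Frampton and Okada \cite{FrOk} showed that they are the tree amplitudes of one scalar field, with equation of motion $p^{-\Box/2}\phi=\phi^p$. Gerasimov and Shatashvili \cite{GS} observed that as $p\to1$ this theory turns into a truncation of ordinary open string field theory. Bocardo-Gaspar, Garc\'ia-Compe\'an, and Z\'u\~niga-Galindo \cite{BGZ} interpreted that limit through the topological zeta functions of Denef and Loeser \cite{DL}.

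For the real string, a constant $B$-field adds a multiple of $\operatorname{sgn}(y-x)$ to the boundary propagator, and the products in the effective action become Moyal products \cite{SW}. Ghoshal \cite{Gh} postulated the same deformation for the $p$-adic string:
\begin{equation}\label{eq:ghoshal}
 p^{-\Box/2}\phi=\phi\star\cdots\star\phi\qquad(p\text{ factors}).
\end{equation}
The problem of deriving \eqref{eq:ghoshal} from Koba--Nielsen integrals was taken up by Ghoshal and Kawano \cite{GK} and by Grange \cite{Gr}. The difficulty is that $\mathbb Q_p$ is not an ordered field, and both papers replace the sign by a quadratic character. To our knowledge, no replacement has been shown to produce the amplitudes of \eqref{eq:ghoshal} for all numbers of points; see \cite{GLZ} and the survey \cite{BGLZ} for later work.

We now make both sides of the problem precise. Let $K$ be a non-archimedean local field with ring of integers $\cO$, uniformizer $\pi$, and residue field $\mathbb F_q$. We normalize $|\pi|=q^{-1}$ and give $\cO$ Haar measure $1$. There are $n+1\geq3$ particles, and the last one is inserted at infinity. The kinematic variables are complex numbers $s_{ij}=s_{ji}$ and real numbers $\theta_{ij}=-\theta_{ji}$, for distinct $i,j\in[n]$. For $S\subseteq[n]$ we put
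\[
 \sigma(S)=|S|-1+\sum_{\{i,j\}\subseteq S}s_{ij}.
\]
In terms of momenta $k_i$ with $k_i^2=2$ and of the noncommutativity matrix $\Theta$, one has $s_{ij}=k_i\cdot k_j$, $\theta_{ij}=-\frac12k_i\Theta k_j$, and $\sigma(S)=\frac12(\sum_{i\in S}k_i)^2-1$. We do not bound the dimension of spacetime, so the only relation among the variables is $\sigma([n])=0$. We call $s$ \emph{admissible} if
\[
 \sigma([n])=0\qquad\text{and}\qquad \re\sigma(S)>0\quad\text{for } 2\leq|S|\leq n-1.
\]
For example, $s_{ij}=-2/n$ is admissible. Identities between amplitudes are understood for admissible $s$, and they extend by meromorphic continuation.

\begin{definition}\label{def:string}
A \emph{kernel} is a measurable function $\eps\colon\cO\times\cO\to\mathbb R$ such that $\eps(x,y)=-\eps(y,x)$. Its \emph{string amplitudes} are
\[
 A_n^{\eps}(s,\theta)=\frac{q}{q-1}\int_{\Omega_n}\ \prod_{i<j}|x_i-x_j|^{s_{ij}}\,e^{\ii\theta_{ij}\eps(x_i,x_j)}\,dx,
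\]
where $\Omega_n$ consists of the points of $\cO^n$ whose coordinates are not all congruent modulo $\pi$.
\end{definition}

The domain $\Omega_n$ fixes the affine symmetry up to a compact group. When the phase is affine invariant, this is equivalent to the customary choice $x_1=0$, $x_n=1$; see Lemma~\ref{lem:gauge}.

On the side of field theory, we use the standard description of tree amplitudes as coefficients of a formal solution of the equation of motion \cite{BG,RS}. A \emph{word} is a sequence $w=i_1\cdots i_m$ of distinct elements of $[n]$. We write $\sigma(w)$ for the value of $\sigma$ on its set of letters, and $\theta(w)=\sum_{a<b}\theta_{i_ai_b}$. Words are multiplied by concatenation, the product being zero if a letter is repeated. The word $w$ stands for the Moyal product of the plane waves with momenta $k_{i_1},\ldots,k_{i_m}$, which is $e^{\ii\theta(w)}$ times their ordinary product. Accordingly, $\Delta=-\Box/2$ acts by $\Delta w=(\sigma(w)+1)w$.

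Let $\Phi(z)=1+qz+\sum_{k\geq2}t_kz^k$. A sum $\phi=1+\sum_w\phi_ww$ over nonempty words solves $q^{\Delta}\phi=\Phi(\phi-1)$ if and only if
\begin{equation}\label{eq:recursion}
 q\,(q^{\sigma(w)}-1)\,\phi_w=b_w,\qquad\text{where}\qquad
 b_w=\sum_{k\geq2}t_k\sum_{w=w_1\cdots w_k}\phi_{w_1}\cdots\phi_{w_k}.
\end{equation}
The inner sum runs over the factorizations of $w$ into $k$ nonempty words. We set $\phi_i=q^{-1}$ for every letter $i$. Then \eqref{eq:recursion} determines all $\phi_w$ and $b_w$ as rational functions of the $q^{s_{ij}}$, and $b_w$ involves only proper factors of $w$.

\begin{definition}\label{def:field}
The \emph{ordered tree amplitude} of $\Phi$ at a permutation $w\in\mathfrak S_n$, viewed as a word, is $F^{\Phi}(w)=\frac{q}{q-1}\,b_w$. For $\Phi(z)=(1+z)^q$, which is the case of \eqref{eq:ghoshal}, we write simply $F(w)$. The \emph{tree amplitudes} of Ghoshal's theory are
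\[
 F_n(s,\theta)=\sum_{w\in\mathfrak S_n}e^{\ii\theta(w)}F(w).
\]
\end{definition}

The normalization gives $F_2=\cos\theta_{12}$, and the corresponding Feynman rules are recorded in Proposition~\ref{prop:trees}.

Our main result describes all the solutions of the problem. By a \emph{ball} of depth $h\geq0$ we mean a coset of $\pi^h\cO$ in $\cO$. Its \emph{children} are the $q$ balls of depth $h+1$ that it contains. Choose a linear order on the children of every ball. For $x\neq y$, look at the smallest ball containing both points, and declare $x\prec y$ if the child containing $x$ precedes the child containing $y$. We call the resulting linear orders on $\cO$ \emph{planar}; they are those in which every ball is an interval. The lexicographic order on the digit expansions of $\mathbb Z_p$ is an example. The \emph{sign} of $\prec$ is the kernel that equals $1$ on the pairs $x\prec y$.

\begin{maintheorem}
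For a kernel $\eps$, the following are equivalent.
\begin{enumerate}
 \item[(a)] $A_n^{\eps}=F_n$ for every $n\geq2$.
 \item[(b)] $A_4^{\eps}=F_4$.
 \item[(c)] $\eps$ agrees almost everywhere with the sign of a planar order.
\end{enumerate}
Moreover, for every planar order and every permutation $w=i_1\cdots i_n$,
\[
 F(w)=\frac{q}{q-1}\int_{\substack{x\in\Omega_n\\ x_{i_1}\prec\cdots\prec x_{i_n}}}\ \prod_{i<j}|x_i-x_j|^{s_{ij}}\,dx.
\]
\end{maintheorem}

There is no restriction on the residue characteristic. Since the last formula holds one ordering at a time, it also accommodates Chan--Paton factors. At $\theta=0$ we recover the theorem of \cite{BFOW,FrOk}, and our proof of the formula refines the decomposition into residue classes used there.

The propagators of \cite{GK,Gr} depend only on the difference $y-x$. Our first application shows that no propagator of this kind leads to \eqref{eq:ghoshal}, or to the Moyal deformation of any other action. Here we use the customary gauge.

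\begin{theorem}\label{thm:nogo}
Let $f\colon K\to\mathbb R$ be measurable and odd, and put $x_1=0$, $x_5=1$. The six-point amplitude
\[
 \int_{K^3}\ \prod_{1\leq i<j\leq5}|x_i-x_j|^{s_{ij}}\,e^{\ii\theta_{ij}f(x_j-x_i)}\,dx_2\,dx_3\,dx_4
\]
is not of the form $\sum_{w\in\mathfrak S_5}c_w(s)\,e^{\ii\theta(w)}$.
\end{theorem}

The unwanted phases can be removed by restricting the domain of integration. Let $q\equiv3\pmod4$ and let $\chi$ be a quadratic character of $K^\times$ with $\chi(-1)=-1$. The \emph{ordered Ghoshal--Kawano amplitude} is, up to a constant phase and a relabeling of the points,
\[
 G_n(s)=\int_{\chi(x_j-x_i)=1\text{ for all }i<j}\ \prod_{i<j}|x_i-x_j|^{s_{ij}}\,dx_2\cdots dx_{n-1},
 \qquad x_1=0,\quad x_n=1.
\]
Garc\'ia-Compe\'an, L\'opez, and Z\'u\~niga-Galindo \cite{GLZ} established its meromorphic continuation and computed it for four and five points. We compute it in general. Recall that the \emph{Paley tournament} on $\mathbb F_q$ has an arc $a\to b$ whenever $b-a$ is a nonzero square.

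\begin{theorem}\label{thm:paley}
Let $\Pi_q(z)=\sum_kt_kz^k$, where $t_k$ is the number of transitive subtournaments with $k$ vertices of the Paley tournament on $\mathbb F_q$. Then, for every $n\geq2$,
\[
 G_n(s)=2\,F^{\Pi_q}(12\cdots n).
\]
In particular $G_2=2F(12)$, whereas $2F(123)-G_3=\frac{q+1}{12q}$.
\end{theorem}

Thus these amplitudes do come from a noncommutative field theory, but its potential differs from Ghoshal's.

A planar order is not preserved by the projective group. Its amplitudes are nevertheless integrals of an invariant function. Distinct points $y_1,\ldots,y_n,\infty$ of $\mathbb P^1(K)$ span a subtree of the Bruhat--Tits tree of $\operatorname{PGL}_2(K)$. Each planar embedding of this subtree orders the points cyclically, and cutting the cycle at $\infty$ gives a word $w$. Let $\kappa(y,\theta)$ be the average of $e^{\ii\theta(w)}$ over all the embeddings.

\begin{theorem}\label{thm:invariant}
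The function $\kappa$ descends to the moduli space $\mathcal M_{0,n+1}(K)$ and, with $y_1=0$ and $y_n=1$,
\[
 F_n(s,\theta)=\int_{K^{n-2}}\kappa(y,\theta)\prod_{i<j}|y_i-y_j|^{s_{ij}}\,dy_2\cdots dy_{n-1}.
\]
\end{theorem}

Finally, as $p\to1$ equation \eqref{eq:ghoshal} becomes the noncommutative Gerasimov--Shatashvili equation $\Delta\phi=\phi\star\log_\star\phi$. Its amplitudes were compared with the topological limit of $G_n$ for four points in \cite[Section~VIII]{GLZ}; we return to that comparison in Remark~\ref{rem:contact}. Planar orders give an exact match for any number of points.

\begin{theorem}\label{thm:top}
Let $\eps$ be the sign of a planar order. For every $n\geq2$, the topological limit $q\to1$ of $A_n^{\eps}$ exists and equals the $(n+1)$-point tree amplitude of the noncommutative Gerasimov--Shatashvili equation.
\end{theorem}

All our statements concern tree amplitudes. We make no claim about loop corrections.

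\section{The proof of the Main Theorem}

We treat planar orders and quadratic characters together. A \emph{tournament system} assigns to each ball a tournament on its children. For $x\neq y$ in $\cO$, let $C\ni x$ and $C'\ni y$ be children of the smallest ball containing both points, and write $x\prec y$ if $C\to C'$. This relation need not be transitive.

The system has \emph{type} $\Phi(z)=\sum_kt_kz^k$ if each of its tournaments has exactly $t_k$ transitive subtournaments with $k$ vertices. Equivalently, every ball has exactly $t_k$ tuples of children $(C_1,\ldots,C_k)$ with $C_a\to C_b$ for all $a<b$. Planar orders are the systems whose tournaments are all transitive, and they have type $(1+z)^q$.

For a word $w=i_1\cdots i_m$ and a ball $B$, let
\[
 R_B(w)=\{(x_{i_1},\ldots,x_{i_m})\in B^m: x_{i_a}\prec x_{i_b}\text{ for all }a<b\}.
\]
Let $R^\circ_B(w)$ be the part of $R_B(w)$ where the coordinates do not all lie in one child of $B$. We write $\KN_w(x)$ for the product of $|x_i-x_j|^{s_{ij}}$ over the pairs of letters of $w$, and drop the subscript when all of $[n]$ is used. The next lemma does not assume $\sigma([n])=0$.

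\begin{lemma}\label{lem:balls}
Fix a tournament system of type $\Phi$, and define $\phi_w$ and $b_w$ by \eqref{eq:recursion}. Let $B$ be a ball of depth $h$ and $w$ a word of length $m\geq1$. Assume that $\re\sigma(S)>0$ for every proper subset $S$ of the letters of $w$ with $|S|\geq2$.
\begin{enumerate}
 \item[(i)] If $m\geq2$, then $\int_{R_B^\circ(w)}\KN_w\,dx=q^{-h(\sigma(w)+1)}\,b_w$.
 \item[(ii)] If $m=1$ or $\re\sigma(w)>0$, then $\int_{R_B(w)}\KN_w\,dx=q^{-(h-1)(\sigma(w)+1)}\,\phi_w$.
\end{enumerate}
In both cases the integral converges absolutely.
\end{lemma}

\begin{proof}
Suppose first that the $s_{ij}$ are real, so that all integrands are positive. We use induction on $m$, for all balls at once. If $m=1$, then $\sigma(w)=0$ and both sides of (ii) equal $q^{-h}$.

Let $m\geq2$ and $x\in R_B^\circ(w)$. The letters whose points lie in a given child $C$ of $B$ are consecutive in $w$. Indeed, if $a<b<c$, the points $x_{i_a}$ and $x_{i_c}$ lie in $C$, and $x_{i_b}$ lies in another child $C'$, then both $C\to C'$ and $C'\to C$, which is impossible. Hence $x$ determines a factorization $w=w_1\cdots w_k$ with $k\geq2$, and a tuple of children $(C_1,\ldots,C_k)$ with $C_a\to C_b$ for all $a<b$. Conversely, the points giving rise to these data form the product
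\[
 R_{C_1}(w_1)\times\cdots\times R_{C_k}(w_k).
\]
On this product, coordinates in different children are at distance $q^{-h}$. Let $c$ be the sum of the $s_{ij}$ over the pairs of letters lying in different factors. The children have depth $h+1$, so by induction the integral over the product is
\[
 q^{-hc}\prod_{a=1}^kq^{-h(\sigma(w_a)+1)}\phi_{w_a}
 =q^{-h(\sigma(w)+1)}\,\phi_{w_1}\cdots\phi_{w_k}.
\]
Here we used $c+\sum_a(\sigma(w_a)+1)=\sigma(w)+1$. There are $t_k$ tuples of children for each factorization, and summing gives (i).

For (ii), we sort the points of $R_B(w)$ by the smallest ball containing their coordinates. This writes $R_B(w)$ as the disjoint union of the sets $R_{B'}^\circ(w)$ over the balls $B'\subseteq B$. Exactly $q^j$ of these balls have depth $h+j$. By (i),
\[
 \int_{R_B(w)}\KN_w\,dx=\sum_{j\geq0}q^j\,q^{-(h+j)(\sigma(w)+1)}\,b_w
 =q^{-h(\sigma(w)+1)}\,\frac{b_w}{1-q^{-\sigma(w)}}.
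\]
By \eqref{eq:recursion} the last fraction equals $q^{\sigma(w)+1}\phi_w$, which gives (ii).

For complex $s_{ij}$, the real case applied to $\re s_{ij}$ proves absolute convergence. The same computation is then valid for $s$ itself.
\end{proof}

\begin{mainone}
Let $\eps$ be the sign of a planar order. Then $F(w)=\frac{q}{q-1}\int_{R_\cO^\circ(w)}\KN\,dx$ for every $w\in\mathfrak S_n$, and $A_n^{\eps}=F_n$ for every $n\geq2$.
\end{mainone}

\begin{proof}
The first identity is Lemma~\ref{lem:balls}(i) for $B=\cO$ and $\Phi(z)=(1+z)^q$. Since $\prec$ is a linear order, the sets $R_\cO^\circ(w)$ with $w\in\mathfrak S_n$ partition $\Omega_n$, up to the null set where two coordinates coincide. The product $\theta_{ij}\eps(x_i,x_j)$ is symmetric in $i$ and $j$, so on $R_\cO^\circ(w)$ we have
\[
 \sum_{i<j}\theta_{ij}\,\eps(x_i,x_j)=\theta(w).
\]
Summing over $w$ gives $A_n^{\eps}=F_n$.
\end{proof}

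The absolute value of the integrand in Definition~\ref{def:string} does not depend on the kernel. We have therefore also shown that $A_n^{\eps}$ converges absolutely for every kernel and every admissible $s$. Since (a) implies (b), one implication remains.

\begin{maintwo}
If a kernel $\eps$ satisfies $A_4^{\eps}=F_4$, then it agrees almost everywhere with the sign of a planar order.
\end{maintwo}

\begin{proof}
Let $\eps_0$ be the sign of some planar order. By the first part, $A_4^{\eps}=A_4^{\eps_0}$. The point $s_{ij}=-1/2$ is admissible, so
\[
 d\mu=\prod_{i<j}|x_i-x_j|^{-1/2}\,dx
\]
is a finite measure on $\Omega_4$. It has the same null sets as Haar measure. Away from the diagonals, consider the map
\[
 \Psi_\eps\colon\Omega_4\to(\mathbb R^6/\mathbb R\mathbf 1)\times\mathbb R^6,\qquad
 x\mapsto\big((\log|x_i-x_j|)_{i<j},\ (\eps(x_i,x_j))_{i<j}\big).
\]
If the real numbers $u_{ij}$ have sum zero, then $s_{ij}=-1/2+\ii u_{ij}$ is admissible. As a function of $(u,\theta)$, the amplitude $\frac{q-1}{q}A_4^{\eps}$ is precisely the Fourier transform of $(\Psi_\eps)_*\mu$. A finite measure is determined by its Fourier transform, and hence
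\[
 (\Psi_\eps)_*\mu=(\Psi_{\eps_0})_*\mu.
\]
Now consider the following two conditions.
\begin{enumerate}
 \item[(1)] The values $\eps(x_1,x_2)$, $\eps(x_1,x_3)$, $\eps(x_2,x_3)$ are the signs of a linear order on $\{1,2,3\}$.
 \item[(2)] If $|x_1-x_2|<|x_1-x_3|$, then $\eps(x_1,x_3)=\eps(x_2,x_3)$.
\end{enumerate}
They say that $\Psi_\eps(x)$ lies in a certain Borel set which does not depend on the kernel. They hold almost everywhere on $\Omega_4$ for $\eps_0$, and so they do for $\eps$. Every triple in $\cO^3$ extends to a point of $\Omega_4$ for a set of values of $x_4$ of measure at least $1-q^{-1}$. By Fubini's theorem, (1) and (2) hold for almost every triple in $\cO^3$.

Let $C$ and $C'$ be distinct children of a ball. By (2) and antisymmetry,
\[
 \eps(x,y)=\eps(x',y)=\eps(x',y')
\]
for almost all $x,x'\in C$ and $y,y'\in C'$. Thus $\eps$ is almost everywhere constant on $C\times C'$, and by (1) the constant is $\pm1$. These constants define a tournament on the children of each ball. Applying (1) to the product of three distinct children shows that this tournament has no cyclic triangle, so it is transitive. We obtain a planar order whose sign agrees with $\eps$ almost everywhere on each set $C\times C'$. There are countably many such sets, and they cover the complement of the diagonal in $\cO\times\cO$.
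\end{proof}

\section{Applications of the Main Theorem}

\subsection{Projective invariance}
We begin by comparing the two gauges. For $y\in K^n$, put $\diam(y)=\max_{i,j}|y_i-y_j|$.

\begin{lemma}\label{lem:gauge}
Let $s$ be admissible and let $g$ be a bounded measurable function on $\Omega_n$. With $y_1=0$ and $y_n=1$,
\[
 \frac{q}{q-1}\int_{\Omega_n}g(x)\KN(x)\,dx=\int_{K^{n-2}}\overline g(y)\KN(y)\,dy_2\cdots dy_{n-1},
\]
where $\overline g(y)$ is the Haar average of $g(a+by_1,\ldots,a+by_n)$ over $a\in\cO$ and over the sphere $|b|=\diam(y)^{-1}$. Both integrals converge absolutely.
\end{lemma}

\begin{proof}
Substitute $x_i=a+by_i$. The Jacobian is $|b|^{n-2}$, and $\KN(x)=|b|^{1-n}\KN(y)$ because $\sigma([n])=0$. Hence
\[
 \KN(x)\,dx=\KN(y)\,dy\,da\,\frac{db}{|b|}.
\]
The point $x$ lies in $\Omega_n$ exactly when $a\in\cO$ and $|b|\diam(y)=1$. Each sphere has measure $(q-1)/q$ with respect to $db/|b|$, which gives the formula. Absolute convergence follows from the case $g=1$, with $\re s$ in place of $s$.
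\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
Momentum conservation extends $\theta$ to the last particle by $\theta_{i,n+1}=-\sum_{j\leq n}\theta_{ij}$, where $\theta_{ii}=0$. The extended matrix is antisymmetric and has zero row sums. Consequently, appending the letter $n+1$ to $w\in\mathfrak S_n$ does not change $\theta(w)$, and neither does a cyclic rotation of the resulting word. Thus $\kappa$ depends only on the labeled tree spanned by the $n+1$ points. Since $\operatorname{PGL}_2(K)$ acts by automorphisms of the Bruhat--Tits tree, $\kappa$ descends to $\mathcal M_{0,n+1}(K)$.

Now choose the linear orders on the children of all balls independently and uniformly at random, and let $\eps$ be the sign of the resulting planar order. Fix $x\in\Omega_n$ with distinct coordinates. Root the tree spanned by $x_1,\ldots,x_n,\infty$ at $\infty$. Its branching vertices are the balls having at least two children that contain some $x_i$. A planar embedding is a choice of a linear order on these occupied children at every branching vertex. Our random order therefore induces a uniformly distributed embedding, and
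\[
 \mathbb E\prod_{i<j}e^{\ii\theta_{ij}\eps(x_i,x_j)}=\kappa(x,\theta).
\]
By the Main Theorem, $A_n^{\eps}=F_n$ for every outcome. Taking expectations gives
\[
 F_n(s,\theta)=\frac{q}{q-1}\int_{\Omega_n}\kappa(x,\theta)\KN(x)\,dx.
\]
As $\kappa$ is affine invariant, Lemma~\ref{lem:gauge} completes the proof.
\end{proof}

\subsection{Translation-invariant propagators}
The obstruction is that a translation-invariant tournament on a compact abelian group has many cyclic triangles.

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Suppose that the amplitude has the stated form. Take $s_{ij}=-2/5$, and let all $\theta_{ij}$ with $i<j$ vanish except $\theta_{23}$, $\theta_{24}$, and $\theta_{34}$. By Lemma~\ref{lem:gauge}, $\KN(x)\,dx_2\,dx_3\,dx_4$ is a finite measure on $K^3$, with positive density almost everywhere. The amplitude is the Fourier transform of the image of this measure under
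\[
 (x_2,x_3,x_4)\mapsto\big(f(x_3-x_2),\,f(x_4-x_2),\,f(x_4-x_3)\big).
\]
By assumption, it is also the Fourier transform of a measure supported on the six sign vectors of the linear orders on $\{2,3,4\}$. It follows that $f=\pm1$ almost everywhere, and that almost every triple is transitive for the relation ``$x\to y$ if $f(y-x)=1$''.

Choose three points of $\cO$ independently according to Haar measure. Since $f$ is odd, it equals $1$ on a subset of $\cO$ of measure $1/2$. Hence a specified point of the triple has arcs to both of the others with probability $1/4$. A triple is transitive exactly when one of its points has this property, and at most one point can have it. The triple is therefore transitive with probability $3/4$, a contradiction.
\end{proof}

\subsection{The Ghoshal--Kawano amplitudes}
Here we apply Lemma~\ref{lem:balls} to a system that is not transitive.

\begin{proof}[Proof of Theorem~\ref{thm:paley}]
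Since $q$ is odd, every element of $1+\pi\cO$ is a square. The character $\chi$ is nontrivial on $\cO^\times$, so its restriction to $\cO^\times$ is induced by the quadratic character $\lambda$ of $\mathbb F_q^\times$. Label the children $a+\pi^hc+\pi^{h+1}\cO$ of a ball $a+\pi^h\cO$ by the residue of $c$. If $x$ and $y$ lie in the children with labels $c\neq c'$, then
\[
 \chi(y-x)=\chi(\pi)^h\,\lambda(c'-c).
\]
Thus the relation ``$x\prec y$ if $\chi(y-x)=1$'' comes from a tournament system, each of whose tournaments is the Paley tournament or its reverse. Reversal preserves transitive subtournaments, so the system has type $\Pi_q$.

Let $g$ be the indicator function of $R_\cO^\circ(12\cdots n)$. By Lemma~\ref{lem:balls}(i),
\[
 F^{\Pi_q}(12\cdots n)=\frac{q}{q-1}\int_{\Omega_n}g(x)\KN(x)\,dx.
\]
In the notation of Lemma~\ref{lem:gauge}, we have $x_n-x_1=b$. Hence $g(x)=1$ if and only if $\chi(b)=1$ and $\chi(y_j-y_i)=1$ for all $i<j$. The condition $\chi(b)=1$ holds on half of every sphere, so the right-hand side equals $\frac12G_n(s)$.

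For the last assertion, note that every tournament on $q$ vertices has $t_2=\binom q2$. For its polynomial $\Phi$, the recursion \eqref{eq:recursion} gives $F^{\Phi}(12)=1/2$ and
\begin{equation}\label{eq:four}
 F^{\Phi}(123)=\frac{q-1}{4q}\left(\frac1{q^{1+s_{12}}-1}+\frac1{q^{1+s_{23}}-1}\right)+\frac{t_3}{q^2(q-1)}.
\end{equation}
For a transitive tournament $t_3=\binom q3$, and the last term is $\frac{q-2}{6q}$. For the Paley tournament, counting transitive triples by their source gives $t_3=q\binom{(q-1)/2}{2}$, and the last term is $\frac{q-3}{8q}$. The difference is $\frac{q+1}{24q}$.
\end{proof}

For instance, $\Pi_3(z)=1+3z+3z^2$, so for $p=3$ the ordered Ghoshal--Kawano amplitudes come from a purely cubic interaction. For $p=7$ the out-neighbors of each vertex form a cyclic triangle, and $\Pi_7(z)=1+7z+21z^2+21z^3$.

\subsection{The topological limit}
For $t_k=\binom qk$, the recursion \eqref{eq:recursion} expresses $F(w)$ as a rational function of $q$ and the $q^{s_{ij}}$ which is the same for all local fields. By the Main Theorem this function computes the string amplitudes over $K$ and over all its unramified extensions. As in \cite{DL,BGZ}, the \emph{topological limit} is obtained by letting the real parameter $q$ tend to $1$ in this expression, with $s$ and $\theta$ fixed.

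On the other side, we have
\[
 (1+z)\log(1+z)=z+\sum_{k\geq2}\frac{(-1)^k}{k(k-1)}\,z^k.
\]
Thus $1+\sum_w\phi_w^{\tp}w$ solves $\Delta\phi=\phi\log\phi$ if and only if
\begin{equation}\label{eq:toprecursion}
 \sigma(w)\,\phi_w^{\tp}=b_w^{\tp},\qquad
 b_w^{\tp}=\sum_{k\geq2}\frac{(-1)^k}{k(k-1)}\sum_{w=w_1\cdots w_k}\phi^{\tp}_{w_1}\cdots\phi^{\tp}_{w_k}.
\end{equation}
With $\phi_i^{\tp}=1$, the tree amplitudes of this equation are $\sum_{w\in\mathfrak S_n}e^{\ii\theta(w)}b_w^{\tp}$. The three-point amplitude is again $\cos\theta_{12}$.

\begin{proof}[Proof of Theorem~\ref{thm:top}]
For $k\geq2$ and $\sigma\neq0$,
\[
 \lim_{q\to1}\frac1{q-1}\binom qk=\frac{(-1)^k}{k(k-1)},
 \qquad
 \lim_{q\to1}\frac{q-1}{q\,(q^{\sigma}-1)}=\frac1\sigma.
\]
Also $\phi_i=q^{-1}$ tends to $\phi_i^{\tp}$. Fix an admissible $s$ and compare \eqref{eq:recursion} with \eqref{eq:toprecursion}. Induction on the length of $w$ shows that $b_w/(q-1)\to b_w^{\tp}$ for all words of length at most $n$, and that $\phi_w\to\phi_w^{\tp}$ for all words of length less than $n$. In particular $F(w)\to b_w^{\tp}$ for $w\in\mathfrak S_n$. By the Main Theorem,
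\[
 \lim_{q\to1}A_n^{\eps}=\lim_{q\to1}\sum_{w\in\mathfrak S_n}e^{\ii\theta(w)}F(w)
 =\sum_{w\in\mathfrak S_n}e^{\ii\theta(w)}\,b_w^{\tp}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:contact}
At $\theta=0$, Theorem~\ref{thm:top} is the correspondence of \cite{BGZ}, which was checked there for four and five points and also follows from the Feynman rules of \cite{BFOW}. For quadratic characters, \eqref{eq:four} gives
\[
 \lim_{q\to1}\tfrac12G_3=\frac1{4(1+s_{12})}+\frac1{4(1+s_{23})}-\frac14,
\]
while $b_{123}^{\tp}$ has the same polar terms and constant term $-\frac16$. The four-point agreement reported in \cite{GLZ} should therefore be read as holding up to a contact term.
\end{remark}

\section{Final remarks}

\subsection{A formula with plane trees}
For $w\in\mathfrak S_n$, let $\mathcal T(w)$ be the set of rooted plane trees whose leaves, read from left to right, spell $w$, and whose internal vertices have at least two children. For an internal vertex $v$, let $c(v)$ be its number of children and $S(v)$ the set of leaves below it.

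\begin{proposition}\label{prop:trees}
For every $\Phi$ and every $w\in\mathfrak S_n$,
\[
 F^{\Phi}(w)=\frac{q^{1-n}}{q-1}\sum_{T\in\mathcal T(w)}\ \prod_{v}t_{c(v)}\prod_{v\neq\mathrm{root}}\frac1{q\,(q^{\sigma(S(v))}-1)},
\]
where both products run over internal vertices.
\end{proposition}

\begin{proof}
Iterate \eqref{eq:recursion}, recording each factorization into $k$ words as a vertex with $k$ children. The process stops at the $n$ letters, each of which contributes $q^{-1}$.
\end{proof}

These are the planar Feynman rules \cite{Filk} for the field $\psi=\phi-1$ with action
\[
 \int\Big(-\frac12\,\psi\star(q^{\Delta}-q)\psi+\sum_{k\geq2}\frac{t_k}{k+1}\,\psi^{\star(k+1)}\Big).
\]
They reveal a symmetry that is not visible in the definition of $G_n$, where three particles play a special role.

\begin{corollary}
Put $s_{i,n+1}=-2-\sum_{j\in[n]\setminus\{i\}}s_{ij}$. Then $G_n(s)$ is invariant under cyclic relabelings of the $n+1$ particles.
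\end{corollary}

\begin{proof}
Set all diagonal entries $s_{ii}$ equal to $2$. Since $\sigma([n])=0$, the extended matrix has zero row sums. Hence $\sigma(S)=\frac12\sum_{i,j\in S}s_{ij}-1$ is unchanged when $S$ is replaced by its complement in $[n+1]$. Attach the leaf $n+1$ to the root of each tree in Proposition~\ref{prop:trees}. The sum then runs over unrooted plane trees with a given cyclic order of leaves. Each term depends only on the degrees of the vertices and on the splits of $[n+1]$ defined by the internal edges. Now apply Theorem~\ref{thm:paley}.
\end{proof}

\subsection{A worldsheet interpretation}
The following description is formal and is not used in the proofs. Zabrodin \cite{Za} realized the $p$-adic worldsheet as the Bruhat--Tits tree, carrying a Gaussian field with independent increments along the edges. Fix a planar order, and let $\xi_C$ be the increment along the edge leading to the ball $C$. For children $C,C'$ of the same ball, set
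\[
 \langle\xi_C^\mu\,\xi_{C'}^\nu\rangle=(\log q)\,\eta^{\mu\nu}\delta_{CC'}+\tfrac{\ii}{2}\,\Theta^{\mu\nu}\eps(C,C'),
\]
where $\eta$ is the spacetime metric and $\eps(C,C)=0$. Let all other increments be uncorrelated. The boundary field $X(x)=\sum_{x\in C\subsetneq\cO}\xi_C$ then has propagator
\[
 \langle X^\mu(x)X^\nu(y)\rangle=-\eta^{\mu\nu}\log|x-y|+\tfrac{\ii}{2}\,\Theta^{\mu\nu}\eps(x,y),
\]
and Wick's rule produces the integrand of Definition~\ref{def:string}. In this model the $B$-field couples only edges that share a vertex. The extra datum it needs is a planar structure on the tree, which plays the role of the orientation of the real worldsheet.

\begin{remark}
Set $\theta=0$ and let all $s_{ij}$ equal one variable $s$. By Lemma~\ref{lem:balls}(ii), the Igusa zeta function of $\prod_{i<j}(x_i-x_j)$ is $q^{\sigma([n])+1}\sum_{w\in\mathfrak S_n}\phi_w$. Hence $Z_n(s)=\sum_{w\in\mathfrak S_n}\phi_w^{\tp}$ is the topological zeta function of the braid arrangement. By \eqref{eq:toprecursion}, the series $f(z)=1+\sum_{n\geq1}Z_n(s)z^n/n!$ satisfies
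\[
 \tfrac s2\,z^2f''+zf'=f\log f.
\]
A formula of Ferroni and Vecchi \cite{FV} gives every Taylor coefficient of this solution:
\[
 [s^m]Z_n(s)=(-1)^m\sum_{e_1,\ldots,e_m}\ \prod_{j=1}^m\frac1{\rk\{e_1,\ldots,e_j\}},
\]
where the $e_j$ range over the edges of the complete graph on $[n]$ and $\rk$ is the rank function of its cycle matroid. We do not know an equally simple expression for the Taylor coefficients of a single summand $\phi_w^{\tp}$.
\end{remark}

\end{document}
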